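\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\overline H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Linear Rigidity for Almost--CMC Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bi and Zhou showed that a closed surface in $\R^3$ with nearly constant mean
curvature, and with Willmore energy below that of two spheres, has a conformal
parametrization whose distance from the round one is linear in the
$L^2$--oscillation of the mean curvature. We give a short proof. A volume count
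along inner normals excludes a second bubble and bounds the trace--free second
fundamental form by this oscillation. The De~Lellis--M\"uller estimate then
supplies the parametrization. The argument needs no qualitative rigidity theorem,
no blow--up and no spectral analysis, and it gives an explicit smallness threshold.
\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's theorem, round spheres are the only closed connected embedded
surfaces of constant mean curvature in $\R^3$. A stability version has to allow
for bubbling, since several equal spheres joined by thin necks can have almost
constant mean curvature. One may describe the bubbles, as in \cite{CM,JN}, or
exclude them and look for sharp estimates, as in \cite{KM,JMOS,BZ26,FZ}. This
paper concerns the sharp estimate of Bi and Zhou \cite{BZ26}.

Let $\Sigma$ be a closed surface immersed in $\R^3$ with unit normal $\nu$. We
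write $H=\kappa_1+\kappa_2$ for its mean curvature, $\Hb$ for the average of $H$,
$A^\circ$ for the trace--free second fundamental form, and $|\cdot|$ for area or
volume. The quantities
\[
\eps:=\|H-\Hb\|_{L^2(\Sigma)},\qquad
W:=\int_\Sigma H^2=\Hb^{\,2}|\Sigma|+\eps^2
\]
are invariant under scaling and under reversal of $\nu$. A round sphere has
$W=16\pi$.

The main result is \cite[Theorem 1.2]{BZ26}. Our proof also makes the dependence
of the constants on $\alpha$ explicit.

\begin{theorem}[Linear rigidity]\label{thm:main}
There are universal constants $c_0>0$ and $C<\infty$ for which the following is
true. Let $\alpha\in(0,\frac12)$, and let $\Sigma$ be a smooth closed connected
surface immersed in $\R^3$, with a global unit normal, such that
\begin{equation}\label{eq:hyp}
\int_\Sigma|H-\Hb|^2\le\delta_0:=c_0^2\alpha^6,\qquad
\int_\Sigma H^2\le32\pi(1-\alpha).
\end{equation}
Then $\Sigma$ is an embedded sphere, bounding a domain $\Omega$. If $\Sigma$ is
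scaled so that $|\Omega|=\frac{4\pi}3$ and suitably translated, there is a
conformal diffeomorphism $f:\Sph\to\Sigma$, with
$df\otimes df=e^{2u}g_{\Sph}$, such that
\begin{equation}\label{eq:main}
\|f-\mathrm{id}_{\Sph}\|_{W^{2,2}(\Sph)}+\|u\|_{L^\infty(\Sph)}
\le C\,\|H-\Hb\|_{L^2(\Sigma)}.
\end{equation}
\end{theorem}

The version with an area bound, \cite[Theorem 1.3]{BZ26}, follows in a few lines.

\begin{theorem}[Linear rigidity below the area of two bubbles]\label{thm:area}
For each $\beta>0$ there is $\delta_1>0$ such that the conclusion of
Theorem~\ref{thm:main} holds for the boundary $\Sigma$ of every smooth bounded
domain $\Omega\subset\R^3$ with
\[
|\Omega|=\tfrac{4\pi}3,\qquad |\Sigma|\le4\pi\sqrt[3]2-\beta,\qquad
\|H-\Hb\|_{L^2(\Sigma)}\le\delta_1 .
\]
\end{theorem}

\textbf{Relation to earlier proofs.}
The proof in \cite{BZ26} starts from the qualitative theorem of \cite{BZ22},
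which rests on a critical Allard--type estimate and a compactness theory for
immersions. It continues with a choice of M\"obius gauge, a Cauchy--Riemann
estimate, a second--order expansion in spherical harmonics, and Wente's
inequality. Sharp bounds for the perimeter deficit in terms of $\eps^2$ are due
to Julin--Morini--Oronzio--Spadaro \cite{JMOS}, through minimizers of a
Canham--Helfrich energy, and to Figalli--Zhang \cite{FZ}, through a spectral gap
in $BV$ for sets of small excess. We use none of these results.

We do use two classical facts about closed connected immersed surfaces.
First, $W\ge16\pi$, and $W<32\pi$ forces embeddedness (Li--Yau \cite{LY}). Second,
\begin{equation}\label{eq:diam}
\diam\Sigma\le C\,(|\Sigma|\,W)^{1/2}
\end{equation}
(Simon \cite[Lemma 1.1]{Si}). Beyond textbook material, our only other input is
the estimate for nearly umbilical spheres.

\begin{theorem}[De Lellis--M\"uller {\cite{DM1,DM2}}; see also
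{\cite[Theorem 1.2]{LS}}]\label{thm:DM}
Let $\Sigma\subset\R^3$ be a smooth embedded sphere with $|\Sigma|=4\pi$ and
$\|A^\circ\|_{L^2(\Sigma)}\le1$. After a translation there is a conformal
diffeomorphism $f:\Sph\to\Sigma$, with $df\otimes df=e^{2u}g_{\Sph}$, such that
\[
\|f-\mathrm{id}_{\Sph}\|_{W^{2,2}(\Sph)}+\|u\|_{L^\infty(\Sph)}
\le C\|A^\circ\|_{L^2(\Sigma)},
\]
where $C$ is universal.
\end{theorem}

This theorem already appears in \cite{BZ22}, where the topology of $\Sigma$ is
singled out as the main obstacle to applying it. It assumes that $\Sigma$ is a
sphere, and it gives no upper bound for $A^\circ$. Our task is therefore to
derive from \eqref{eq:hyp} both the topology and the inequality
\begin{equation}\label{eq:goal}
\|A^\circ\|_{L^2(\Sigma)}\le C\,\|H-\Hb\|_{L^2(\Sigma)} .
\end{equation}

\medskip
\textbf{Strategy of the proof.}
Scale so that $\Hb=2$. In Section~\ref{sec:area} we compute $|\Omega|$ along
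inner normals, following Montiel--Ros \cite{MR}. Most points of $\Sigma$ turn out
to be touched by an inner ball of radius almost $1$. There is too little volume
for two such balls to have well separated centers, so $W$ is close to $16\pi$.
The quantitative use of the normal map, and the idea of counting volume in inner
parallel sets, come from Julin--Niinikoski \cite[Section 3]{JN}. Here we keep the
computation accurate to second order in $\eps$ and retain the term containing
$A^\circ$.

In Section~\ref{sec:top} we show that $W$ close to $16\pi$ forces genus zero.
This is known, and Marques--Neves \cite{MN} found the optimal gap. We give an
elementary proof, based on Simon's monotonicity identity \cite{Si} and on the
deformation argument of Grove--Shiohama \cite{GS} for distance functions.
Inversion and Simon's identity were applied to surfaces with $W$ near $16\pi$ by
Lamm--Sch\"atzle \cite{LS}.

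In Section~\ref{sec:linear} we return to the volume count. Its deficit $D$
controls the $L^1$--norm of the derivative of $x-\nu$, hence the $L^2$--norm of
$x-\nu$ itself. Minkowski's formula then gives $D\le C\eps\sqrt D+\eps^2$, and
\eqref{eq:goal} follows. Section~\ref{sec:last} contains the proof of
Theorem~\ref{thm:area}.

All constants denoted by $C$ or implied by $O(\cdot)$ are universal. The constant
$c_0$ will be decreased finitely many times.

\section{Area estimate}\label{sec:area}

In this section $\Sigma$ satisfies \eqref{eq:hyp}, so $\eps\le c_0\alpha^3\le1$.
By Li--Yau, $\Sigma$ is embedded and bounds a domain $\Omega$. We take $\nu$ to
be the outer normal and $\kappa_1,\kappa_2$ to be the eigenvalues of $d\nu$.

Since $\Hb^{\,2}|\Sigma|=W-\eps^2>0$, we may scale so that $|\Hb|=2$. Then, using
\eqref{eq:diam} for the last bound,
\begin{equation}\label{eq:basic}
W=4|\Sigma|+\eps^2,\qquad 3\pi\le|\Sigma|\le8\pi(1-\alpha),\qquad
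\diam\Sigma\le C .
\end{equation}
The divergence theorem, on $\Sigma$ and in $\Omega$, gives Minkowski's formula
\begin{equation}\label{eq:mink}
2|\Sigma|=\int_\Sigma H\,x\cdot\nu=3\Hb\,|\Omega|+\int_\Sigma(H-\Hb)\,x\cdot\nu
\end{equation}
for any choice of origin. With the origin on $\Sigma$, the last integral is
$O(\eps)$. Hence $\Hb=+2$ if $c_0$ is small, and the deficit
\[
D:=\bigl||\Sigma|-3|\Omega|\bigr|+\eps^2
\]
satisfies $D\le C\eps$. We write
\[
\frac H2=h=1+\varphi,\qquad \lambda=\frac{|\kappa_1-\kappa_2|}2,
\]
so that $\int_\Sigma\varphi=0$, $\|\varphi\|_{L^2}=\eps/2$ and
$|A^\circ|^2=2\lambda^2$.

Let $d=\dist(\cdot,\Sigma)$. For $x\in\Sigma$, let $\tau(x)$ be the largest $t$
such that the open ball $B_t(x-t\nu(x))$ lies in $\Omega$. The function $\tau$ is
upper semicontinuous, with $0<\tau\le C$ and $\tau\kappa_i\le1$. In particular
$\tau h\le1$. Consider the normal map
\[
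\Phi(x,t)=x-t\nu(x),\qquad x\in\Sigma,\quad 0<t\le\tau(x).
\]
We have $d(\Phi(x,t))=t$. The image of $\Phi$ is all of $\Omega$, as one sees by
joining a point of $\Omega$ to a nearest point of $\Sigma$. The Jacobian of
$\Phi$ is
\[
J=(1-t\kappa_1)(1-t\kappa_2)=(1-th)^2-t^2\lambda^2\ge0,
\]
and the area formula gives $|\Phi(S)|\le\int_SJ$ for Borel subsets $S$ of its
domain.

\begin{lemma}[What the deficit controls]\label{lem:deficit}
We have
\begin{equation}\label{eq:deficit}
\int_\Sigma\Bigl((1-\tau)_+^3+\tau^3\lambda^2\Bigr)\le CD .
\end{equation}
In particular $|\{\tau<1-\sigma\}|\le CD\sigma^{-3}$ for $0<\sigma<1$.
\end{lemma}

\begin{proof}
We claim that, at every point of $\Sigma$,
\begin{equation}\label{eq:pointwise}
\int_0^\tau(1-th)^2\,dt+\frac1{18}(1-\tau)_+^3\le\frac{1-\varphi}3+C\varphi^2 .
\end{equation}
If $|\varphi|>\frac12$, each term is $O(\varphi^2)$ because $\tau\le C$, and there
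is nothing to prove. If $|\varphi|\le\frac12$, the integral equals
\[
\frac1{3h}-\frac{(1-\tau h)^3}{3h}
\le\frac{1-\varphi+2\varphi^2}3-\frac29(1-\tau h)^3 .
\]
Moreover $(1-\tau)_+\le(1-\tau h)+|\varphi|$, so
$(1-\tau)_+^3\le4(1-\tau h)^3+2\varphi^2$. This proves \eqref{eq:pointwise}.

Now integrate over $\Sigma$. The term linear in $\varphi$ disappears, and we get
\[
|\Omega|\le\int_\Sigma\int_0^\tau J\,dt
\le\frac{|\Sigma|}3+C\eps^2
-\int_\Sigma\Bigl(\frac{(1-\tau)_+^3}{18}+\frac{\tau^3\lambda^2}3\Bigr).
\qedhere
\]
\end{proof}

The next proposition is the only place where we need the gap $\alpha$ below the
energy of two spheres.

\begin{proposition}[A single bubble]\label{prop:one}
If $c_0$ is small enough, then $W\le16\pi+10^{-3}$.
\end{proposition}

\begin{proof}
Put $s=10^{-6}$, $\sigma=\alpha s/6$ and $Z=\{y\in\Omega:d(y)\ge1-\sigma\}$.
On the domain of $\Phi$ we have $0\le1-th\le(1-t)_++C|\varphi|$, and therefore
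\begin{equation}\label{eq:J}
J\le(1-t)_+^2+C(|\varphi|+\varphi^2).
\end{equation}
Integrating over $t>1-s$ and using \eqref{eq:basic}, we find
\[
|\{y\in\Omega:d(y)>1-s\}|\le\frac{s^3}3|\Sigma|+C\eps
\le\frac{8\pi}3(1-\alpha)s^3+C\eps .
\]
Suppose that two points of $Z$ are at distance at least $2s$. The open balls of
radius $s-\sigma$ about them are disjoint and lie in the set on the left. Their
total volume is
\[
\frac{8\pi}3\Bigl(1-\frac\alpha6\Bigr)^3s^3
\ge\frac{8\pi}3\Bigl(1-\frac\alpha2\Bigr)s^3 .
\]
This gives $\alpha s^3\le C\eps$, which is false for small $c_0$. So $Z$ is
contained in a ball of radius $2s$.

If $\tau(x)\ge1-\sigma$, then each point $\Phi(x,t)$ either belongs to $Z$ or is
within distance $1$ of $\Phi(x,1-\sigma)\in Z$. The normal segments starting at
such $x$ thus lie in a single ball of radius $1+2s$. By \eqref{eq:J} and
Lemma~\ref{lem:deficit}, the remaining segments cover a volume of at most
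\[
\tfrac13|\{\tau<1-\sigma\}|+C\eps\le C\eps\sigma^{-3}.
\]
Consequently
\[
W=4|\Sigma|+\eps^2\le12|\Omega|+4D\le16\pi(1+2s)^3+C\eps\sigma^{-3}.
\]
The first term on the right is less than $16\pi+\frac12 10^{-3}$. The second is
at most $Cc_0$, since $\eps\le c_0\alpha^3$ and $s$ is fixed.
\end{proof}

\section{Controlling the topology by the Willmore energy}\label{sec:top}

This section makes no assumption on $H-\Hb$.

\begin{lemma}[Energy gap]\label{lem:gap}
A smooth closed connected embedded surface $\Sigma=\partial\Omega\subset\R^3$
with $W\le16\pi+10^{-3}$ is diffeomorphic to $\Sph$.
\end{lemma}

\begin{proof}
We first recall Simon's identity. Let $M$ be a properly embedded surface with
$H\in L^2$. Assume that $M$ is compact (and put $e=0$), or that outside a compact
set it is the graph, over the exterior of a disc, of a bounded function whose
gradient tends to zero (and put $e=1$). For $a\in\R^3$ set
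\[
k_a(z)=\frac{(z-a)\cdot\nu(z)}{|z-a|^2},\qquad\text{so that}\qquad
\operatorname{div}_M\frac{z-a}{|z-a|^2}=2k_a^2 .
\]
Apply the divergence theorem on $M\cap(B_R(a)\setminus B_r(a))$ and let $r\to0$
and $R\to\infty$. The boundary terms give
$\int_M(2k_a^2-Hk_a)=2\pi(e-\mathbf 1_M(a))$, that is,
\begin{equation}\label{eq:simon}
\int_M\Bigl(k_a-\frac H4\Bigr)^2=\frac1{16}\int_MH^2+\pi\bigl(e-\mathbf 1_M(a)\bigr).
\end{equation}

Assume that $0\in\Sigma$ and $T_0\Sigma=\{z_3=0\}$. Let $M$ and $U$ be the images
of $\Sigma\setminus\{0\}$ and $\Omega$ under the inversion $z\mapsto z/|z|^2$.
Then $U$ is a component of $\R^3\setminus M$. Since $z_3=O(|z|^2)$ on $\Sigma$,
the surface $M$ has one graphical end as above, over the plane $\{z_3=0\}$. The
inversion multiplies the area element by $|z|^{-4}$ and replaces $H$ by
$\pm|z|^2(H-4k_0)$. So \eqref{eq:simon} for $\Sigma$ shows that
$\int_MH^2=W-16\pi$, and hence $\eta:=\frac14\|H\|_{L^2(M)}<10^{-2}$. Now
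\eqref{eq:simon} for $M$ yields
\begin{equation}\label{eq:dichotomy}
\|k_a\|_{L^2(M)}\le2\eta\quad\text{if }a\in M,\qquad
\|k_a\|_{L^2(M)}\ge\sqrt\pi-\eta\quad\text{if }a\notin M .
\end{equation}

Write $\rho(y)=\dist(y,M)$. We claim that any two nearest points $a,b\in M$ of a
point $y\in U$ satisfy $|a-b|<\rho(y)$. If not, their midpoint $m$ has
$|m-y|\le\frac{\sqrt3}2\rho(y)$, so $\rho(m)\ge\rho(y)/8$. As
$|a-m|=|b-m|\le\rho(y)$, both $|z-a|$ and $|z-b|$ are at most $9|z-m|$ for
$z\in M$. The identity
\[
|z-m|^2k_m=\tfrac12\bigl(|z-a|^2k_a+|z-b|^2k_b\bigr)
\]
then gives $|k_m|\le\frac{81}2(|k_a|+|k_b|)$. By \eqref{eq:dichotomy} we obtain
$\sqrt\pi\le163\eta<1.63$, which is absurd.

By the claim, if $a$ is one nearest point of $y$, the unit vector
$X=(y-a)/\rho(y)$ satisfies
\begin{equation}\label{eq:ascent}
X\cdot(y-b)>\tfrac12\rho(y)\qquad\text{for every nearest point $b$ of $y$.}
\end{equation}
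The same vector works at all points close to $y$, because limits of nearest
points are nearest points. A partition of unity therefore produces a smooth
vector field $X$ on $U$ with $|X|\le1$ that satisfies \eqref{eq:ascent}
everywhere. Along an integral curve $y(t)$, the Lipschitz function $\rho(y(t))$
has derivative at least $\frac12$ wherever it is differentiable, since it is
touched from above by $|y(t)-b|$ for a nearest point $b$. Thus the flow of $X$
exists for all $t\ge0$, and $\rho(y(t))\ge t/2$.

The surface $M$ lies in a slab $\{|z_3|\le L\}$, and $\rho$ is bounded on this
slab because the end of $M$ is a graph. Hence the flow moves any loop in $U$ out
of the slab, into one of the two complementary half--spaces. That half--space
meets $U$ and misses $M$, so it is contained in $U$, and the loop can be
contracted there. It follows that $U$, and with it $\Omega$, is simply connected.
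The genus of $\Sigma$ equals the first Betti number of $\Omega$, so it is zero.
\end{proof}

\section{Controlling $A^\circ$ by the CMC defect}\label{sec:linear}

We return to the assumptions and notation of Section~\ref{sec:area}, with
$\Hb=2$. By Proposition~\ref{prop:one} and Lemma~\ref{lem:gap}, $\Sigma$ is a
sphere. Its Gauss curvature is $h^2-\lambda^2$, so the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
\|A^\circ\|_{L^2}^2=2\int_\Sigma\lambda^2=\frac W2-8\pi
=2\bigl(|\Sigma|-4\pi\bigr)+\frac{\eps^2}2 .
\end{equation}
In particular $\|A^\circ\|_{L^2}\le1$. By Theorem~\ref{thm:DM}, applied to a
rescaled copy, and by \eqref{eq:basic}, the metric of $\Sigma$ is uniformly
equivalent to the round one. The Sobolev--Poincar\'e inequality of $\Sph$
therefore carries over to $\Sigma$:
\begin{equation}\label{eq:poincare}
\|w\|_{L^2(\Sigma)}\le C\int_\Sigma|\nabla w|
\qquad\text{for smooth $w$ with }\int_\Sigma w=0 .
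\end{equation}
It matters that the right side is an $L^1$--norm. The set where
Lemma~\ref{lem:deficit} gives no control of $\lambda$ will then contribute only
the square root of its area.

\begin{proposition}[Quadratic bounds for area and volume]\label{prop:quad}
If $c_0$ is small enough, then
\[
|\Sigma|=4\pi+O(\eps^2),\qquad |\Omega|=\frac{4\pi}3+O(\eps^2).
\]
\end{proposition}

\begin{proof}
Let $p=x-\nu$, and choose the origin so that $\int_\Sigma p=0$. The differential
$dp=\mathrm{Id}-d\nu$ has eigenvalues $-\varphi\pm\lambda$. By the
Cauchy--Schwarz inequality, Lemma~\ref{lem:deficit} and $\|\lambda\|_{L^2}\le1$,
\[
\int_\Sigma\lambda\le|\Sigma|^{1/2}\Bigl(\int_{\{\tau\ge1/2\}}\lambda^2\Bigr)^{1/2}
+|\{\tau<\tfrac12\}|^{1/2}\,\|\lambda\|_{L^2}\le C\sqrt D .
\]
Also $\int_\Sigma|\varphi|\le C\eps\le C\sqrt D$. Hence \eqref{eq:poincare} gives
$\|p\|_{L^2}\le C\sqrt D$.

On the other hand, $x\cdot\nu=1+p\cdot\nu$ and $\int_\Sigma\varphi=0$, so
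Minkowski's formula \eqref{eq:mink} reads
\[
|\Sigma|-3|\Omega|=\int_\Sigma\varphi\;p\cdot\nu .
\]
Thus $D\le C\eps\sqrt D+\eps^2$, and we conclude that
\begin{equation}\label{eq:D}
D\le C\eps^2,\qquad \|p\|_{L^2}\le C\eps .
\end{equation}

It remains to compare $|\Sigma|$ with $4\pi$. The sets $\{\tau<\frac78\}$ and
$\{|p|>\frac14\}$ have area $O(\eps^2)$, so some point $x\in\Sigma$ lies in
neither. The ball of radius $\frac78$ centered at
$x-\frac78\nu(x)=p(x)+\frac18\nu(x)$ is contained in $\Omega$, and it contains
$B_{1/2}(0)$. Hence $0\in\Omega$ and $|x|\ge\frac12$ on all of $\Sigma$, and
\[
\frac{x\cdot\nu}{|x|^3}=\frac{1+p\cdot\nu}{(1+2p\cdot\nu+|p|^2)^{3/2}}
=1-2\,p\cdot\nu+O(|p|^2).
\]
This is Taylor's formula where $|p|\le\frac12$, and elsewhere it holds because
the left side is at most $4$ in absolute value. By Gauss's solid angle formula,
the left side has integral $4\pi$. Since
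$\int_\Sigma p\cdot\nu=3|\Omega|-|\Sigma|$, the bounds \eqref{eq:D} give first
$|\Sigma|=4\pi+O(\eps^2)$ and then $3|\Omega|=4\pi+O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $\Sigma$ is an embedded sphere. Proposition~\ref{prop:quad} and
\eqref{eq:GB} give $\|A^\circ\|_{L^2}\le C\eps$, which is \eqref{eq:goal}.
Theorem~\ref{thm:DM} now yields \eqref{eq:main} for the copy of $\Sigma$ with
area $4\pi$. By Proposition~\ref{prop:quad}, the copy enclosing volume
$\frac{4\pi}3$ differs from it by a dilation with factor $1+O(\eps^2)$. This
dilation changes $f$ in $W^{2,2}$, and $u$ in $L^\infty$, by $O(\eps^2)$, so
\eqref{eq:main} persists.
\end{proof}

\section{Replacing the Willmore bound by an area bound}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
The outer component of $\Sigma=\partial\Omega$ has the same diameter as $\Sigma$.
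Applying \eqref{eq:diam} to it gives $\diam\Sigma\le C(|\Hb|+\eps)$. Formula
\eqref{eq:mink}, with the origin on $\Sigma$ and $3|\Omega|=4\pi$, then shows that
\[
\bigl|2|\Sigma|-4\pi\Hb\bigr|\le C\eps\,(|\Hb|+\eps).
\]
For small $\eps$ this implies $\Hb=|\Sigma|/(2\pi)+O(\eps)$, and so
\[
W=\Hb^{\,2}|\Sigma|+\eps^2\le\frac{(4\pi\sqrt[3]2-\beta)^3}{4\pi^2}+C\eps .
\]
The first term on the right is strictly less than $32\pi$. Hence \eqref{eq:hyp}
holds for some $\alpha=\alpha(\beta)\in(0,\frac12)$ once $\delta_1$ is small.
Every component of $\Sigma$ contributes at least $16\pi$ to $W$, so $\Sigma$ is
connected, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
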